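\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\K}{{\cal K}}
\newcommand{\G}{{\cal G}}
\newcommand{\1}{{\bf 1}}

\title{The order of the largest common subtree of two random recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a random recursive tree, each vertex after the first is joined to a uniformly chosen predecessor. We show that the largest common subtree of two independent unlabelled such trees on $n$ vertices has size $n^\beta$, up to a factor of order at most $(\log n)^2$, where $0.9<\beta<0.999$. The exponent is the unique value for which a certain max-type fixed-point equation has a non-zero solution. The same holds, with an exponent that depends on the model and is always less than $1$, for linear preferential attachment trees and for random binary search trees.
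\end{abstract}

\noindent{\em Key words and phrases:} Largest common subtree; random recursive tree; preferential attachment; fixed-point equation; divide-and-conquer.

\vskip 3mm
\noindent{\em AMS Mathematics Subject Classification:} Primary: 60C05, 05C80; Secondary: 60J80, 05C60.

\section{Introduction}

Trees that grow on-line, each new vertex being joined to one of its predecessors, are basic models of networks and of data structures. Examples are the random recursive (or uniform attachment) tree, the preferential attachment tree, and the random binary search tree. A great deal is known about a single such tree, and much less about how far two independent copies resemble each other. A natural measure of resemblance is the size of their {\em largest common subtree}, the largest tree of which both contain an isomorphic copy.

For leaf-labelled binary trees, the corresponding object is the maximum agreement subtree of phylogenetics; see \cite{aldous,BS}. For unlabelled critical Bienaym\'e trees of size $n$, Angel {\em et al.}~\cite{angel} showed that the largest common subtree has order $n^{1/2}$, under moment assumptions. On-line trees have much larger common subtrees. For binary search trees, simply pairing the vertices that have the same address gives the exponent $2\sqrt2-2\approx0.828$ \cite{BCDM}. The problem for random recursive trees is the subject of recent work of B\"aumler {\em et al.}~\cite{baumler}, which is the closest to ours; the lower bound announced by those authors is $n^{0.83}$. As far as we know, the order of magnitude has remained open, including the question of whether it is $n^{1-o(1)}$.

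In this paper we determine the order up to a logarithmic factor, characterize the exponent, and prove that it is strictly less than $1$. We do so for the whole linear preferential attachment family.

Our approach follows the analysis of the one-dimensional on-line nearest-neighbour graph by Penrose and Wade \cite{PW}. They split the graph at its first arrival into rescaled pieces. The quantity they want does not reproduce itself under this splitting, but a version pinned at the boundary does. They solve a fixed-point equation for the pinned version, and then recover the original from it. The one-sided form of their graph is a random recursive tree, and we apply the same plan to a pair of trees. We pin the two roots together, and we replace the two trees' clocks by their sum. The resulting quantity satisfies a closed recursion. Once it is understood, we separate the clocks and release the roots.

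Our fixed-point equation is of max-type (see \cite{AB} for such equations), and its terms are dependent, so the contraction theorems used in \cite{PW} do not apply. We prove instead a contraction in $L^p$ up to an error in $L^1$, a nonlinear form of the two-norm inequalities familiar from \cite{LY}. The exponent is less than $1$ because two independent trees divide their mass in different proportions at most branch points. Budzinski and S\'enizergues \cite{BS} exploited a mismatch of this kind for Brownian trees; here we capture it by H\"older's inequality and convexity.

\section{Definitions and main results}

\subsection{The largest common subtree}

Fix a parameter $\alpha$, where either $\alpha\in[0,1)$ or $\alpha=-1/(m-1)$ for an integer $m\geq2$. Set $\alpha_+:=\max\{\alpha,0\}$. Let $T_1$ consist of a root. Form $T_{n+1}$ from $T_n$ by giving a new child to one vertex, a vertex with $d$ children being chosen with probability
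\[ \frac{1-\alpha+\alpha d}{n-\alpha}. \]
The case $\alpha=0$ is the random recursive tree, $\alpha=1/2$ is the usual preferential attachment (plane-oriented recursive) tree, and $\alpha=-1$ gives the shape of the random binary search tree.

Let $(T'_n)$ be an independent copy of $(T_n)$. Let $L_{n,n'}$ be the largest number of vertices of a tree that is isomorphic both to a subgraph of $T_n$ and to a subgraph of $T'_{n'}$. Isomorphisms need not respect roots, labels or the order of children. Set $L_n:=L_{n,n}$, and write $\|\cdot\|_p$ for the $L^p$ norm.

\begin{theorem}\label{main}
There is a constant $\beta=\beta(\alpha)$ with the following properties.
\begin{itemize}
\item[(i)] For each $p\geq1$ there is $C<\infty$ such that $\|L_{n,n'}\|_p\leq C(nn')^{\beta/2}$ for all $n,n'$.
\item[(ii)] For each $\varepsilon>0$ there are $c,C\in(0,\infty)$ such that, for all $n\geq2$,
\[ P\left[\frac{c\,n^\beta}{(\log n)^2}\leq L_n\leq Cn^\beta\right]\geq1-\varepsilon. \]
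\item[(iii)] As $n\to\infty$, $\log L_n/\log n\to\beta$ almost surely.
\end{itemize}
\end{theorem}

\begin{theorem}\label{bounds}
For every $\alpha$ we have $\alpha_+<\beta(\alpha)<1$. Moreover,
\[ 0.9<\beta(0)<0.999, \qquad \beta(-1)>0.93. \]
\end{theorem}

\subsection{The fixed-point equation}

We use the standard embedding in continuous time. Let $I=\{1,2,\ldots\}$ if $\alpha\geq0$, and $I=\{1,\ldots,m\}$ otherwise. Vertices are finite words $v$ over $I$, with root $\emptyset$ and generation $|v|$. The root is born at time $\tau_\emptyset=0$. Independently for different $v$, a vertex $v$ that has $d$ children bears the next at rate $1-\alpha+\alpha d$. Its $i$th child is $vi$, with birth time $\tau_{vi}$.

Write $\omega=(\tau_v)_v$, and let $\omega_v=(\tau_{vw}-\tau_v)_w$, which is a copy of $\omega$. Primes denote the corresponding objects for the second tree. For a nonnegative random variable $f=f(\omega,\omega')$ and $u>0$, define
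\begin{equation}\label{op}
\K_uf:=\sup_\pi\sum_{(i,j)\in\pi}e^{-u(\tau_i+\tau'_j)}f(\omega_i,\omega'_j).
\end{equation}
Here $\pi$ runs over {\em matchings}, that is, finite subsets of $I\times I$ with no repeated first coordinate and no repeated second coordinate.

\begin{theorem}\label{fixed}
The number $\beta/2$ is the only $u>\alpha_+/2$ for which the equation
\begin{equation}\label{fpe}
W=\K_uW\quad\mbox{a.s.}
\end{equation}
has a nonnegative solution $W=W(\omega,\omega')$ with all moments finite and $E[W]>0$. Any such solution is almost surely positive.
\end{theorem}

\noindent\textbf{Remarks.}
(a) The proof shows that Theorem \ref{main} also holds, with the same $\beta$, if the isomorphism is required to match the two roots.

(b) By Theorem \ref{main} (i), the probability that $T'_{n'}$ contains a copy of $T_n$ tends to zero if $n'=o(n^{2/\beta-1})$. Since $\beta<1$, the host must be polynomially larger than $T_n$.

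(c) We do not determine the correct power of the logarithm in Theorem \ref{main} (ii), and we do not obtain a limit law for $L_n$ or a closed form for $\beta$.

\vskip 3mm
In Section \ref{secfix} we define $\beta$ and prove Theorem \ref{fixed}. Theorem \ref{main} is proved in Section \ref{secmain}, and Theorem \ref{bounds} in Section \ref{secbounds}. The proof of one moment inequality is left to the Appendix.

\section{Solving the fixed-point equation}\label{secfix}

\subsection{Notation}

Let $T(t):=\{v:\tau_v\leq t\}$. Its successive states form the sequence $J:=(T_n)$. The total birth rate at size $n$ is $n-\alpha$, so $J$ is independent of the size process $(|T(t)|)_{t\geq0}$. The latter is a linear birth process, and $M:=\lim e^{-t}|T(t)|$ exists almost surely and has the Gamma distribution with shape $1-\alpha$.

Set $S_{k,u}:=\sum_{|v|=k}e^{-u\tau_v}$. The number $D(t)$ of children of the root at time $t$ is bounded, Poisson or negative binomial, according to the sign of $\alpha$. It satisfies $\frac{d}{dt}E[D(t)]=(1-\alpha)e^{\alpha t}$ and $\|D(t)\|_p=O((1+t)e^{\alpha_+t})$. Since $S_{1,u}=u\int_0^\infty e^{-ut}D(t)\,dt$, induction and Minkowski's inequality give, for $u>\alpha_+$ and $p\geq1$,
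\begin{equation}\label{S}
E[S_{k,u}]=\phi(u)^k,\quad\mbox{where }\phi(u):=\frac{1-\alpha}{u-\alpha};\qquad
\|S_{k,u}\|_p\leq\|S_{1,u}\|_p^k<\infty.
\end{equation}
Note that $\phi(u)<1$ for $u>1$, and that $\|S_{1,u}\|_p\to0$ as $u\to\infty$.

A {\em pair} is $x=(v,v')$ with $|v|=|v'|=:|x|$. Its parent is the pair of parents. We write
\[ \sigma_x:=\tau_v+\tau'_{v'},\qquad f_x:=f(\omega_v,\omega'_{v'}). \]
A {\em correspondence} is a finite set $\Phi$ of pairs that contains $(\emptyset,\emptyset)$, is closed under taking parents, and has no repeated first coordinate and no repeated second coordinate. Thus it is an isomorphism between two subtrees that matches the roots. Let $\Phi_k:=\{x\in\Phi:|x|=k\}$. Let $\G_k$ be generated by the birth times in generations up to $k$ in both trees. The $\omega_v$ and $\omega'_{v'}$ of generation $k$ are independent of each other and of $\G_k$.

The map $\K_u$ is monotone, subadditive and positively homogeneous, and
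\begin{equation}\label{iter}
\K_u^kf=\sup_\Phi\sum_{x\in\Phi_k}e^{-u\sigma_x}f_x.
\end{equation}
By H\"older's inequality, $E[\K_u^kf]$ is log-convex in $u$. By Cauchy--Schwarz,
\begin{equation}\label{CS}
\K_u^k1\leq(S_{k,2u}S'_{k,2u})^{1/2}.
\end{equation}
Set $a_k(u):=E[\K_u^k1]$. Conditioning on $\G_k$ in (\ref{iter}), and moving the conditional expectation inside the supremum, gives
\begin{equation}\label{super}
E[\K_u^kf]\geq a_k(u)E[f].
\end{equation}

\subsection{Preparatory results}

\begin{lemma}\label{lambda}
For $u>\alpha_+/2$, the limit $\lambda(u):=\lim_ka_k(u)^{1/k}=\sup_{k\geq1}a_k(u)^{1/k}$ exists, and $0<\lambda(u)\leq\phi(2u)$. The function $\log\lambda$ is convex, and there is a unique $s$ with $\lambda(s)=1$. It satisfies $\alpha_+/2<s\leq1/2$.
\end{lemma}
\proof By (\ref{super}), $a_{k+l}\geq a_ka_l$, which gives the limit. The upper bound follows from (\ref{S}) and (\ref{CS}). Thus $\log\lambda$ is finite, convex and nonincreasing, and tends to $-\infty$. It is therefore continuous and strictly decreasing. Also $\lambda(1/2)\leq\phi(1)=1$.

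Matching each $i$ with itself gives
\[ \lambda(u)\geq a_1(u)\geq\sum_{i\in I}\prod_{d=0}^{i-1}\left(\frac{1-\alpha+\alpha d}{1-\alpha+\alpha d+u}\right)^2. \]
As $u\downarrow\alpha_+/2$, this sum tends to $m\geq2$ if $\alpha<0$, and to infinity if $\alpha=0$. It also tends to infinity if $\alpha>0$, because the $i$th term at $u=\alpha/2$ has order $1/i$. $\square$

\vskip 3mm
We define $\beta:=2s$. From now on we write $\K:=\K_s$ and $a_k:=a_k(s)\leq1$, and we fix $r\in(\alpha_+/2,s)$. The following lemma is proved in the Appendix.

\begin{lemma}\label{ros}
Let $X_i$, $X'_j$ be countably many independent random elements, and let $G_{ij}=g_{ij}(X_i,X'_j)\geq0$. Let $F:=\sup_{\pi\in\Pi}\sum_{(i,j)\in\pi}G_{ij}$, where $\Pi$ is any non-empty deterministic family of matchings. Then, for $p\geq2$,
\[ \|F\|_p\leq2E[F]+6p\,\Big\|\sup_{i,j}G_{ij}\Big\|_p. \]
\end{lemma}

Our contraction estimate is the following.

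\begin{lemma}\label{LY}
For each sufficiently large $p$ there are $\theta\in(0,1)$ and finite constants $A,C_0,C_1,\ldots$ with the following property. Let $y(u)=y(u;\omega,\omega')\geq0$ satisfy $\|y(u)\|_p\leq1$ and $E[y(u)]\leq\eta$ for all $u\geq0$. Then, for all $k\geq0$,
\[ \Big\|\sup_\Phi\sum_{x\in\Phi_k}e^{-r\sigma_x}y_x(\sigma_x)\Big\|_p\leq A\theta^k+C_k\eta. \]
In particular, for all $f\geq0$,
\begin{equation}\label{two}
\|\K^kf\|_p\leq\|\K_r^kf\|_p\leq A\theta^k\|f\|_p+C_kE[f].
\end{equation}
\end{lemma}
\proof Write $r=r'+\delta$ with $r'>\alpha_+/2$ and $\delta>0$. Take $p$ so large that $q:=p/2$ satisfies $q\delta>1$. Then $q>1$ and $rp>1$.

Let $F$ be the supremum in the statement. Apply Lemma \ref{ros} conditionally on $\G_k$, and bound the $p$th power of the largest term by the sum of $p$th powers over all pairs of generation $k$. This gives
\[ \|F\|_p\leq2\|E[F\mid\G_k]\|_p+6p\,\theta^k,\qquad\theta:=\phi(rp)^{2/p}<1. \]
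By (\ref{CS}),
\[ F\leq(S_{k,2r'}S'_{k,2r'})^{1/2}\Big(\sum_{|x|=k}e^{-q\delta\sigma_x}y_x(\sigma_x)^q\Big)^{1/q}. \]
Hence, by Jensen's inequality,
\[ E[F\mid\G_k]\leq(S_{k,2r'}S'_{k,2r'})^{1/2}(S_{k,q\delta}S'_{k,q\delta})^{1/q}\sup_u\|y(u)\|_q. \]
The random factor has a finite $L^p$ norm $C'_k$, by (\ref{S}). Since $1<q<p$, for each $\varepsilon>0$ there is $C(\varepsilon)$ such that $\|Y\|_q\leq\varepsilon\|Y\|_p+C(\varepsilon)\|Y\|_1$ for all $Y$. Taking $\varepsilon=\theta^k/(2C'_k)$ gives the result, with $A=6p+1$. $\square$

\vskip 3mm
For the rest of this section and in Section \ref{secmain}, $p$ is any exponent for which Lemma \ref{LY} holds. Constants $c,C$ may depend on $\alpha$ and $p$, and may change from line to line.

\begin{proposition}\label{power}
We have $\inf_ka_k>0$. Also $\|\K^kf\|_p\leq C\|f\|_p$ for all $k$ and all $f\geq0$.
\end{proposition}
\proof Let $\nu_k:=\sup\{\|\K^kf\|_p:f\geq0,\ \|f\|_p\leq1\}$. This sequence is finite by (\ref{two}), and it is submultiplicative. Since $\nu_k\geq a_k$ and $a_k^{1/k}\to1$, we must have $\nu_k\geq1$ for every $k$.

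Since $a_k^{1/k}\to1$, we can also choose $j\geq1$ with $A\theta^j\leq a_j/4$. Let $z_k:=\|\K^k1\|_p/a_k$. Apply (\ref{two}) for $j$ steps to $\K^k1$, and divide by $a_{k+j}\geq a_ka_j$. We obtain $z_{k+j}\leq z_k/4+C_j/a_j$, so $(z_k)$ is bounded.

Next choose $K$ with $C_jK^{1-p}\leq a_j/4$. Suppose $\|f\|_p\leq1$, and set $h:=(f-K)_+$. Then $E[h]\leq K^{1-p}$, so $\|\K^jh\|_p\leq a_j/2$ by (\ref{two}). From $\K^{k+j}f\leq K\,\K^{k+j}1+\K^k(\K^jh)$ we deduce that
\[ \frac{\nu_{k+j}}{a_{k+j}}\leq Kz_{k+j}+\frac12\,\frac{\nu_k}{a_k}. \]
Therefore $1\leq\nu_k\leq Ca_k\leq C$ for all $k$. $\square$

\subsection{Proof of Theorem \ref{fixed}}

We first construct a solution for $u=s$. For $\gamma\in(0,1)$ set
\[ V_\gamma:=\sup_\Phi\sum_{x\in\Phi}\gamma^{|x|}e^{-s\sigma_x}\leq\sum_{k\geq0}\gamma^k\K^k1. \]
This is in $L^p$ by Proposition \ref{power}, and $V_\gamma=1+\gamma\K V_\gamma$. With $j$ as above, $V_\gamma\leq\sum_{k<j}\K^k1+\K^jV_\gamma$, so (\ref{two}) gives
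\[ \|V_\gamma\|_p\leq C+\tfrac14\|V_\gamma\|_p+C_jE[V_\gamma]. \]
As $E[V_\gamma]\geq1$, the variables $V_\gamma/E[V_\gamma]$ are bounded in every $L^p$, uniformly in $\gamma$. Let $V$ be a weak limit point in $L^p$ as $\gamma\uparrow1$. It has mean $1$ and all moments finite.

Since $|\K f-\K g|\leq\K|f-g|$, the map $\K$ is continuous on the nonnegative part of $L^p$. So the set $\{f\in L^p:f\geq0,\ \gamma\K f\leq f\}$ is closed. It is also convex, and hence weakly closed. It contains $V_{\gamma'}/E[V_{\gamma'}]$ for all $\gamma'\geq\gamma$, so it contains $V$. Letting $\gamma\uparrow1$ gives $\K V\leq V$.

Consequently $\K^kV$ decreases to a limit $W$, almost surely and in $L^p$, and $\K W=W$. By (\ref{super}) and Proposition \ref{power}, $E[W]\geq\inf_ka_k>0$.

Now let $W$ be any solution of (\ref{fpe}) as in the theorem. By (\ref{super}), $a_k(u)\leq1$ for all $k$, so $u\geq s$. Suppose $u>s$, and take $u'>\max\{u,1\}$. Then $E[\K_s^kW]$ is bounded, while $E[\K_{u'}^kW]\leq\phi(u')^{2k}E[W]\to0$. Log-convexity gives $E[W]=E[\K_u^kW]\to0$, a contradiction. Hence $u=s$.

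Finally, $W=0$ forces $W_{(1,1)}=W_{(2,2)}=0$, and these two variables are independent. Thus $P[W=0]\leq P[W=0]^2$, and so $P[W=0]=0$. $\square$

\section{Counting the common vertices}\label{secmain}

For $a,b\geq0$ and real $t$, define
\begin{align*}
R(a,b)&:=\sup_\Phi\#\{(v,v')\in\Phi:\tau_v\leq a,\ \tau'_{v'}\leq b\},\\
N(t)&:=\sup_\Phi\#\{x\in\Phi:\sigma_x\leq t\}.
\end{align*}
Thus $R(a,b)$ is the size of the largest common subtree of $T(a)$ and $T'(b)$ with the roots matched. The variable $N(t)$ is its one-clock version, and $R(a,b)\leq N(a+b)$.

Fix a solution $W$ as in Theorem \ref{fixed}. Call a set of pairs an {\em antichain} if no member is a strict ancestor of another. Iterating (\ref{fpe}) shows that, almost surely,
\begin{equation}\label{anti}
\sum_{x\in{\cal A}}e^{-s\sigma_x}W_x\leq W
\end{equation}
for every antichain ${\cal A}$ contained in a correspondence.

For $t\geq0$, let ${\cal L}_t$ be the set of pairs $x$ with $\sigma_x>t$ whose parent $y$ has $\sigma_y\leq t$. Only finitely many pairs have $\sigma_y\leq t$. Expanding (\ref{fpe}) at each of them gives
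\begin{equation}\label{line}
W=\sup_\Phi\sum_{x\in\Phi\cap{\cal L}_t}e^{-s\sigma_x}W_x.
\end{equation}

\subsection{One clock}

As in the theory of general branching processes \cite{nerman}, it is convenient to count with random weights. A {\em characteristic} is a measurable function $g(u)=g(u;\omega,\omega')\geq0$ that vanishes for $u<0$. Set
\[ N^g(t):=\sup_\Phi\sum_{x\in\Phi}g_x(t-\sigma_x). \]

\begin{proposition}\label{upper}
There is $C<\infty$ such that $\|N^g(t)\|_p\leq Ce^{st}$ for all $t$, whenever $\|g(u)\|_p\leq e^{ru}$ for all $u\geq0$. In particular, $\|N(t)\|_p\leq Ce^{st}$.
\end{proposition}
\proof Call $g$ {\em basic} if it vanishes outside $[0,1)$ and $\|g(u)\|_p\leq1$ for all $u$. Let $B(t)$ be the supremum of $e^{-st'}\|N^g(t')\|_p$ over $t'\leq t$ and basic $g$.

For basic $g$ and $w>1$ we have $N^g(t)\leq e^{wt}\sum_xe^{-w\sigma_x}g_x(t-\sigma_x)$, the sum being over all pairs. Generation $k$ contributes at most $\|S_{1,w}\|_p^{2k}$ to the $L^p$ norm of this sum. Taking $w$ large shows that $B(t)<\infty$.

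If $\|g(u)\|_p\leq e^{ru}$, we cut $g$ into its restrictions to the intervals $[l,l+1)$ and translate each to $[0,1)$. This gives
\begin{equation}\label{slab}
\|N^g(t)\|_p\leq\sum_{l\geq0}e^{r(l+1)}e^{s(t-l)}B(t)=D_0e^{st}B(t),
\end{equation}
where $D_0:=e^r/(1-e^{r-s})$. So it suffices to show that $B$ is bounded.

For $u\geq0$ let $H(u):=\max\{|x|:\sigma_x\leq u\}$, which is finite. Define the characteristic
\[ g^0(u):=W2^{-H(u)}\1_{\{0\leq u<1\}}. \]
If $x$ is a strict ancestor of $y$ and $\sigma_y\leq t$, then $H_x(t-\sigma_x)>H_y(t-\sigma_y)$. So, for each $l$, the pairs $x\in\Phi$ with $\sigma_x\leq t$ and $H_x(t-\sigma_x)=l$ form an antichain. By (\ref{anti}),
\begin{equation}\label{g0}
N^{g^0}(t)\leq\sum_{l\geq0}2^{-l}e^{st}W=2e^{st}W.
\end{equation}

Let $g$ be basic, let $K>0$, and set $h:=(g-Kg^0)_+$. Then $h$ is basic, and $h(u)=0$ unless $g(u)>K^{1/2}$ or $W2^{-H(1)}<K^{-1/2}$. Since $W>0$ almost surely, H\"older's inequality gives $E[h(u)]\leq\eta(K)$, where $\eta(K)$ does not depend on $g$ or $u$ and tends to zero as $K\to\infty$. Define further characteristics by
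\[ h^{[k]}(u):=\sup_\Phi\sum_{x\in\Phi_k}h_x(u-\sigma_x). \]
Only pairs with $\sigma_x\leq u$ contribute, so Lemma \ref{LY} yields
\[ \|h^{[k]}(u)\|_p\leq(A\theta^k+C_k\eta(K))e^{ru}. \]
Choose $j\geq1$, and then $K$, so that $A\theta^j+C_j\eta(K)\leq1/(2D_0)$. Grouping the pairs of generation at least $j$ according to their ancestor $j$ generations earlier, we obtain
\[ N^g(t)\leq KN^{g^0}(t)+\sum_{k<j}h^{[k]}(t)+N^{h^{[j]}}(t). \]
Use (\ref{g0}) for the first term, and (\ref{slab}) applied to $2D_0h^{[j]}$ for the last. This gives $B(t)\leq C+B(t)/2$, with $C$ independent of $t$. Since $B(t)$ is finite, $B(t)\leq2C$. $\square$

\begin{proposition}\label{lower}
For each $\varepsilon>0$ there is $c>0$ such that $P[N(t)\geq ce^{st}]\geq1-\varepsilon$ for all $t\geq0$.
\end{proposition}
\proof Let $K>0$. In (\ref{line}), the terms with $\sigma_x\leq t+K$ and $W_x\leq K$ sum to at most $Ke^{-st}N(t+K)$. Set
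\[ f:=W\big(e^{-(s-r)K}+\1_{\{W>K\}}\big). \]
Any other term, indexed by a pair $x$ with parent $y$, satisfies
\[ e^{-s\sigma_x}W_x\leq e^{-st}\,e^{r(t-\sigma_y)}\,e^{-r(\sigma_x-\sigma_y)}f_x. \]
Grouping by $y$, we see that these terms sum to at most $e^{-st}N^g(t)$, where $g(u):=e^{ru}\1_{\{u\geq0\}}\K_rf$. By (\ref{two}) and Proposition \ref{upper},
\[ \sup_{t\geq0}\big\|\big(W-Ke^{-st}N(t+K)\big)_+\big\|_p\leq C\|f\|_p, \]
which tends to zero as $K\to\infty$.

Choose $\delta>0$ with $P[W<2\delta]\leq\varepsilon/2$. For $K$ large enough, Markov's inequality then gives $P[Ke^{-st}N(t+K)\geq\delta]\geq1-\varepsilon$ for all $t\geq0$. For times in $[0,K]$ we use $N\geq1$. $\square$

\subsection{Two clocks}

A pair counted by $N(t)$ may have very unequal birth times. We correct this by continuing from that pair with the roles of the two trees exchanged. This is the only step at which we lose a logarithmic factor.

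\begin{proposition}\label{diag}
For each $\varepsilon>0$ there is $c>0$ such that $P[R(t,t)\geq ct^{-2}e^{\beta t}]\geq1-\varepsilon$ for all sufficiently large integers $t$.
\end{proposition}
\proof Let $t\geq1$ be an integer. By symmetry, for $j=0,\ldots,t$ we may set
\[ \mu_j:=E[R(j+1,t-j)]=E[R(t-j,j+1)]. \]
Let $c_0$ be the constant of Proposition \ref{lower}, and let $\delta:=\varepsilon c_0/4$. Call $j$ {\em good} if $\mu_j\geq\delta e^{st}/t$, and {\em bad} otherwise. For $x=(v,v')$ with $\sigma_x\leq t$, set $j(x):=\lfloor\tau_v\rfloor$, so that
\begin{equation}\label{cell}
\tau_v\leq j(x)+1,\qquad\tau'_{v'}\leq t-j(x).
\end{equation}
Let ${\cal A}_k$ be a largest set of the form $\{x\in\Phi_k:\sigma_x\leq t,\ j(x)\mbox{ good}\}$, chosen $\G_k$-measurably. By (\ref{cell}),
\[ N(t)\leq\sum_{k\leq H(t)}|{\cal A}_k|+\sum_{j\ {\rm bad}}R(j+1,t-j). \]
The last sum has mean at most $2\delta e^{st}$, so it exceeds $c_0e^{st}/2$ with probability at most $\varepsilon$. Also $P[H(t)\geq k]\leq e^{2t}\phi(2)^k$, so $P[H(t)>\kappa t]\to0$ for some constant $\kappa$. Hence there is $c_1>0$ such that, with probability at least $1-2\varepsilon-o(1)$,
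\begin{equation}\label{big}
|{\cal A}_k|\geq c_1e^{st}/t\quad\mbox{for some }k\leq\kappa t.
\end{equation}

Take the pairs of ${\cal A}_k$ together with their ancestors, and attach an optimal rooted common subtree at each $x\in{\cal A}_k$. By (\ref{cell}), for every $k$,
\[ R(t+1,t+1)\geq\Sigma_k:=\sum_{x\in{\cal A}_k}R_x\big(t-j(x),j(x)+1\big). \]
Given $\G_k$, the summands are independent, because no vertex is repeated in ${\cal A}_k$. Each has conditional mean at least $\delta e^{st}/t$. Each has conditional variance at most $Ce^{2st}$, by Proposition \ref{upper}. So, on the event $|{\cal A}_k|\geq c_1e^{st}/t$, Chebyshev's inequality gives
\[ P\Big[\Sigma_k<\frac{\delta e^{st}}{2t}|{\cal A}_k|\ \Big|\ \G_k\Big]\leq\frac{4Ct^2}{\delta^2|{\cal A}_k|}=O(t^3e^{-st}). \]
Sum over $k\leq\kappa t$ and use (\ref{big}). With probability at least $1-2\varepsilon-o(1)$ we have $R(t+1,t+1)\geq c_1\delta e^{2st}/(2t^2)$. Since $\varepsilon$ is arbitrary, the result follows. $\square$

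\subsection{Proof of Theorem \ref{main}}

We first prove (i), for which we must release the roots. Let $L(a,b)$ be the size of the largest common subtree of $T(a)$ and $T'(b)$. It is realized by an isomorphism $\psi$ from a subtree $S$ of $T(a)$ to a subtree $S'$ of $T'(b)$.

Let $v_0$ be the vertex of $S$ nearest the root. Let $v_0,\ldots,v_l$ be the path in $S$ for which $\psi(v_l)$ is the vertex of $S'$ nearest the root. Delete the edges of this path from $S$. The component containing $v_i$ consists of $v_i$ and descendants of $v_i$, and its image consists of $\psi(v_i)$ and descendants of $\psi(v_i)$. The $v_i$ lie in different generations. Therefore
\[ L(a,b)\leq\sum_{k\geq0}\ \sup_{|v|=k}\ \sup_{v'}N_{(v,v')}(a+b-\tau_v-\tau'_{v'}), \]
where $v'$ now ranges over all generations, and $N_{(v,v')}$ is computed from $(\omega_v,\omega'_{v'})$. Bound the $p$th power of each supremum by a sum. Since $sp>1$, Proposition \ref{upper} gives
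\[ \|L(a,b)\|_p\leq Ce^{s(a+b)}\sum_{k\geq0}\Big(\sum_{l\geq0}\phi(sp)^{k+l}\Big)^{1/p}\leq Ce^{s(a+b)}. \]
The event $\{|T(\log n)|\geq n,\ |T'(\log n')|\geq n'\}$ is independent of $L_{n,n'}$. Its probability is bounded away from zero, because $P[M>1]>0$. On this event $L_{n,n'}\leq L(\log n,\log n')$. This proves (i), and with it the upper bound in (ii).

For the lower bound in (ii), let $t=\lfloor\log n-K\rfloor$. If $K$ is large, then for all large $n$ both $T(t)$ and $T'(t)$ have at most $n$ vertices, with probability as close to $1$ as we wish. In that case $L_n\geq R(t,t)$, and Proposition \ref{diag} applies. The finitely many remaining $n$ are covered by decreasing $c$.

For (iii), part (i) with large $p$ and the Borel--Cantelli lemma give $\limsup\log L_n/\log n\leq\beta$. For the other direction, let $t$ be a large integer and $k:=\lceil\log_2t\rceil$. The pairs $(v,v)$, $v\in\{1,2\}^k$, provide at least $t$ independent copies of $R(t,t)$. Each is at least $ct^{-2}e^{\beta t}$ with probability at least $1/2$.

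Each of the birth times $\tau_v,\tau'_v$ of these pairs is dominated by a sum of $k$ independent copies of $\tau_2$, which has an exponential moment. So the probability that any of them exceeds $t^{1/2}$ is at most $C^ke^{-ct^{1/2}}$. By the Borel--Cantelli lemma, almost surely
\[ R(t+t^{1/2},t+t^{1/2})\geq ct^{-2}e^{\beta t}\quad\mbox{for all large integers }t. \]
Since $t^{-1}\log|T(t)|\to1$ almost surely, and likewise for $T'$, (iii) follows. $\square$

\section{Proof of Theorem \ref{bounds}}\label{secbounds}

Lemma \ref{lambda} already gives $\alpha_+<\beta\leq1$. For the other bounds we rewrite (\ref{op}) in terms of the proportions in which the trees split; compare \cite{janson}.

\subsection{Splitting proportions}

Let $M_i$ and $J_i$ be the analogues of $M$ and $J$ for $\omega_i$. Then $P_i:=e^{-\tau_i}M_i/M$ is the limiting proportion of vertices that descend from the $i$th child of the root, and $\sum_iP_i\leq1$. By P\'olya's urn, $P_1$ has the ${\rm Beta}(1-\alpha,1)$ distribution.

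Both $P_i$ and $J_i$ are functions of $J$. The $J_i$ are independent copies of $J$. They are independent of the $\tau_i$ and of the size processes of the subtrees, and hence of $(P_i)$. For $f=f(J,J')\geq0$, set
\[ \tilde\K_uf:=\sup_\pi\sum_{(i,j)\in\pi}(P_iP'_j)^uf(J_i,J'_j), \]
which is again a function of $(J,J')$. We have $\K_u((MM')^uf)=(MM')^u\tilde\K_uf$, and $(M,M')$ is independent of $(J,J')$. So
\begin{equation}\label{conj}
E\big[\K_u^k((MM')^u)\big]=E[(MM')^u]\,E[\tilde\K_u^k1].
\end{equation}
Let $Q_1\geq Q_2\geq\cdots$ be the $P_i$ in decreasing order. By the rearrangement inequality,
\[ \rho:=\sup_\pi\sum_{(i,j)\in\pi}(P_iP'_j)^{1/2}=\sum_i(Q_iQ'_i)^{1/2}\leq1. \]

\begin{lemma}\label{crit}
(i) For every $p>1$, $\lambda\big(\frac12+\frac1{2p}\big)^p\leq E[\rho^{p-1}]$.

\noindent(ii) If $u>0$ and $\sum_i(E[Q_i^u])^2>1$, then $s>u$.
\end{lemma}
\proof (i) Let $u:=\frac12+\frac1{2p}=\frac12(1-\frac1p)+\frac1p$. H\"older's inequality gives
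\[ (\tilde\K_uf)^p\leq\rho^{p-1}\sum_{i,j}P_iP'_jf(J_i,J'_j)^p. \]
By independence, $\|\tilde\K_uf\|_p^p\leq E[\rho^{p-1}]\|f\|_p^p$. By (\ref{super}) and (\ref{conj}),
\[ a_k(u)\leq E[\tilde\K_u^k1]\leq(E[\rho^{p-1}])^{k/p}. \]

(ii) Suppose $s\leq u$. Matching the children by rank shows that $E[\tilde\K_sf]\geq E[f]\sum_i(E[Q_i^u])^2$. So $E[\tilde\K_s^k1]\to\infty$. By (\ref{conj}), this contradicts Proposition \ref{power}. $\square$

\subsection{The exponent is less than one}

If $\rho=1$, then $Q_i=Q'_i$ for all $i$, so $P'_1$ belongs to the countable set $\{P_i:i\in I\}$. This has probability zero, since $P'_1$ has a density and is independent of $(P_i)$. Thus $E[\rho^{p-1}]\to0$ as $p\to\infty$, and Lemma \ref{crit} (i) gives
\[ 2p\log\lambda\Big(\frac12+\frac1{2p}\Big)\to-\infty. \]
If $\lambda(1/2)=1$, this says that $\log\lambda$ has right derivative $-\infty$ at $1/2$. That is impossible, because $\log\lambda$ is finite and convex on a neighbourhood of $1/2$. Hence $s<1/2$, that is, $\beta<1$.

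\subsection{Numerical bounds}

For $\alpha=-1$, $Q_1$ is uniform on $(1/2,1)$ and $Q_2=1-Q_1$. The sum in Lemma \ref{crit} (ii) is then
\[ 4(1+u)^{-2}\big((1-2^{-1-u})^2+2^{-2-2u}\big), \]
which exceeds $1.002$ at $u=0.465$. So $\beta(-1)>0.93$.

Now let $\alpha=0$. We may construct the tree by placing the root at $0$ and joining each of a sequence of uniform points in $(0,1)$ to its nearest predecessor on the left. This is the directed linear tree mentioned in \cite{PW}. Splitting at the first arrival gives
\begin{equation}\label{split}
(P_1,P_2,\ldots)\stackrel{\cal D}{=}(U,(1-U)P_1,(1-U)P_2,\ldots),
\end{equation}
where $U$ is uniform on $(0,1)$ and independent of the other variables on the right.

For the lower bound, set $u:=0.45$ and $q_i:=E[Q_i^u]$, and let $A_k:=q_1+\cdots+q_k$. In (\ref{split}), select the first piece if $U>z$, and the largest of the other pieces if not. This shows that
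\[ (1+u)A_1\geq1-z^{1+u}+\big(1-(1-z)^{1+u}\big)A_1. \]
With $z=0.38$ we obtain $A_1>0.793$. Selecting the first piece together with the $k-1$ largest of the others gives $(1+u)A_k\geq1+A_{k-1}$.

By induction, $A_k\geq b_1+\cdots+b_k$ for all $k$, where
\[ b_1:=0.793,\qquad b_i:=(1-ub_1)(1+u)^{1-i}\quad(i\geq2). \]
The sequence $(b_i)$ is decreasing, so summation by parts gives $\sum q_ib_i\geq\sum b_i^2$. By Cauchy--Schwarz,
\[ \sum_iq_i^2\geq\sum_ib_i^2=b_1^2+\frac{(1-ub_1)^2}{u(2+u)}>1.003. \]
Hence $\beta(0)>0.9$, by Lemma \ref{crit} (ii).

For the upper bound, write $Q_1=\sin^2\Theta$ with $\Theta\in[0,\pi/2]$. Applying Cauchy--Schwarz to the terms $i\geq2$ of $\rho$ gives
\[ \rho\leq\cos(\Theta-\Theta')\leq e^{-(\Theta-\Theta')^2/2}. \]
The distribution function $F$ of the largest piece in (\ref{split}) satisfies Dickman's equation $F'(x)=x^{-1}F(x/(1-x))$ on $(0,1)$; see \cite{ABT}. So $F'(x)=1/x$ on $[1/2,1)$, and $F(1/2)=1-\log2$. Since $Q_1\geq P_1$, we have $F(y)\leq y$, and hence $F'\leq2$ on $(0,1/2)$.

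The density of $\Theta-\Theta'$ is at most the integral of the squared density of $\Theta$, which is
\[ \int_0^12\sqrt{x(1-x)}\,F'(x)^2\,dx\leq2(1-\log2)+(4-\pi)<1.473. \]
Thus $E[\rho^{400}]<1.473\,(\pi/200)^{1/2}<0.185$.

Set $u_1:=\frac12+\frac1{802}$. Lemma \ref{crit} (i) with $p=401$ gives $\log\lambda(u_1)<-0.0042$. Lemma \ref{lambda} gives $\log\lambda(0.4)\leq\log1.25<0.224$. If $s\geq0.4995$, then convexity and $\log\lambda(s)=0$ imply
\begin{align*}
0&\leq(u_1-s)\log\lambda(0.4)+(s-0.4)\log\lambda(u_1)\\
&<0.00175\times0.224-0.0995\times0.0042<0.
\end{align*}
This contradiction shows that $\beta(0)<0.999$. $\square$

\section*{Appendix: a technical lemma}

\noindent\textbf{Proof of Lemma \ref{ros}.}
We use the following consequence of Theorem 2 of \cite{BBLM}. Let $F$ be a bounded function of finitely many independent variables. Let $F^{(l)}$ be its value when the $l$th variable is replaced by an independent copy. Let $V^+$ be the conditional expectation of $\sum_l(F-F^{(l)})_+^2$ given the original variables. Then, for $p\geq2$,
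\[ \|(F-E[F])_+\|_p\leq\big(3p\|V^+\|_{p/2}\big)^{1/2}. \]

By monotone convergence, we may assume that the index sets are finite and the $g_{ij}$ are bounded. Let $\pi$ be an optimal matching, and set $G:=\max G_{ij}$. If $(i,j)\in\pi$, then resampling $X_i$ or $X'_j$ decreases $F$ by at most $G_{ij}$. Resampling a variable that $\pi$ does not use cannot decrease $F$. Hence
\[ V^+\leq2\sum_{(i,j)\in\pi}G_{ij}^2\leq2GF. \]
By Cauchy--Schwarz,
\[ \|F\|_p\leq E[F]+\big(6p\|G\|_p\|F\|_p\big)^{1/2}\leq E[F]+\tfrac12\|F\|_p+3p\|G\|_p, \]
and the lemma follows. $\square$

\end{document}
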